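# Generalized intersection bodies: convex counterexamples and distance estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** E. Milman constructed star bodies that are $k$-intersection bodies but not $k$-Busemann–Petty bodies in $\mathbb R^n$, for $2\le k\le n-2$. We construct *convex* examples for $2\le k\le n-4$. By a recent theorem of Lin, Liu and Xiong, this range is optimal. We also show that the two classes are not isomorphically equivalent. An explicit convex $k$-intersection body has Banach–Mazur distance at least $\frac1{36}\sqrt{\min(k,n-k)}$ from every $k$-Busemann–Petty body, and this order is sharp whenever $k$ is at least a fixed proportion of $n$. For star bodies, the distance is unbounded for each fixed $n$ and $2\le k\le n-2$.

## 1. Introduction

Throughout, $n\ge2$ and all bodies are origin-symmetric. A star body $K$ has a positive continuous radial function $\rho_K(x)=\|x\|_K^{-1}$ on $\mathbb R^n\setminus\{0\}$. We write $\sigma$ for the uniform probability measure on a sphere.

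For real $0<p<n$ we consider two classes of star bodies.

- $K\in\mathcal I_p^n$ if $\rho_K^p$ is a positive definite distribution on $\mathbb R^n$.
- $K\in\mathcal{BP}_p^n$ if $\rho_K^p$ is a uniform limit on $S^{n-1}$ of finite sums of functions $\langle Ax,x\rangle^{-p/2}$, with $A$ positive definite.

For an integer $k$, $\mathcal I_k^n$ is Koldobsky's class of $k$-intersection bodies [K]. By Grinberg and Zhang [GrZ], $\mathcal{BP}_k^n$ is Zhang's class of $k$-Busemann–Petty bodies [Z]. That is, $K\in\mathcal{BP}_k^n$ if and only if there is a finite measure $\mu\ge0$ on the Grassmannian such that
$$
\int_{S^{n-1}}\rho_K^k\,\varphi\,d\sigma=\int_{\mathrm{Gr}(n,n-k)}\int_{S^{n-1}\cap E}\varphi\,d\sigma\,d\mu(E)\qquad\text{for all }\varphi\in C(S^{n-1}).\tag{1}
$$

The class $\mathcal{BP}_p^n$ is closed and $GL_n$-invariant. The Banach–Mazur distance to it is therefore
$$
d(K,\mathcal{BP}_p^n)=\inf\{d\ge1:\ K\subset L\subset dK\text{ for some }L\in\mathcal{BP}_p^n\},
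$$
and it equals $1$ exactly when $K\in\mathcal{BP}_p^n$.

### Previous results

One always has $\mathcal{BP}_p^n\subset\mathcal I_p^n$, with equality for $p\le1$; see [K] and [M2, §5]. Also, $\mathcal{BP}_k^n\subset\mathcal{BP}_l^n$ if $k$ divides $l$ [M1]. Koldobsky [K] asked whether $\mathcal{BP}_k^n=\mathcal I_k^n$. The best results known to us are the following.

- E. Milman [M2] constructed a smooth star body of revolution in $\mathcal I_k^n\setminus\mathcal{BP}_k^n$ for each $2\le k\le n-2$. The construction gives no control of convexity and no distance estimate. He suggested that the statement should extend to non-integer exponents.
- Lin, Liu and Xiong [LLX] proved in a 2026 preprint that every convex body in $\mathbb R^n$, $n\ge4$, belongs to $\mathcal{BP}_{n-3}^n$. This settled the remaining cases of the generalized Busemann–Petty problem. For $k\le n-4$ there are convex bodies outside $\mathcal{BP}_k^n$ [BZ], and even outside $\mathcal I_k^n$ [K], but these facts do not separate the two classes.
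- Kalton and Koldobsky [KK] proved that, for $0<r<1$, a convex $k$-intersection body is within distance $C(k,r)$ of the unit ball of a subspace of $L_r$. Its distance to $\mathcal{BP}_k^n$ is therefore bounded in terms of $k$.

The weaker outer volume ratio distance from general convex bodies to $\mathcal{BP}_k^n$ is studied in [KPZ] and [H].

### New results

**Theorem A (convex counterexamples).** *Let $1<p<n$ and $0<q<n-3$. There are $C^\infty$ convex bodies of revolution with positive curvature, arbitrarily $C^2$-close to the Euclidean ball, that belong to $\mathcal I_p^n\setminus\mathcal{BP}_q^n$.*

Together with [LLX], this answers Koldobsky's question completely for convex bodies.

**Corollary.**

1. *Let $1\le k,l\le n-1$ be integers. Every convex body in $\mathcal I_k^n$ belongs to $\mathcal{BP}_l^n$ if and only if $k=1$ or $l\ge n-3$.*
2. *Let $0<p<n$ be real. The classes $\mathcal I_p^n$ and $\mathcal{BP}_p^n$ contain the same convex bodies if and only if $p\le1$ or $p\ge n-3$.*

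The preprint [LLX] is used only for the "if" parts of this corollary.

To measure the gap between the classes, put
$$
\Delta(n,k)=\sup\{d(K,\mathcal{BP}_k^n):\ K\in\mathcal I_k^n,\ K\text{ convex}\}.
$$

**Theorem B (distance for convex bodies).** *There is an absolute constant $C$ such that for all integers $1\le k\le n-1$,*
$$
\tfrac1{36}\sqrt{\min(k,n-k)}\ \le\ \Delta(n,k)\ \le\ C\min\big(k,\sqrt{n-k}\big).
$$
*The lower bound is witnessed by the body $Q$ defined by*
$$
\rho_Q(x)^k=k\int_0^\infty s^{k-1}\prod_{i=1}^n(1-s|x_i|)_+\,ds.\tag{2}
$$
*The bound $d(K,\mathcal{BP}_k^n)\le C\sqrt{n-k}$ holds for every convex body $K$.*

Thus $\Delta(n,k)$ has exact order $\sqrt{n-k}$ for $k\ge\delta n$, with constants depending only on $\delta>0$. For $k=\lfloor n/2\rfloor$ this is $\sqrt n$, the largest order that John's theorem permits. Moreover, $\Delta$ is bounded on a set of pairs $(n,k)$ if and only if $\min(k,n-k)$ is bounded on that set.

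The bound $Ck$ is a quantitative form of the Kalton–Koldobsky theorem. We include a proof but do not claim it as new. We do not determine the exact order of $\Delta(n,k)$ when $k\to\infty$ and $k=o(n)$.

**Theorem C (distance for star bodies).** *Let $1<p<n$ and $0<q<n-1$. Then $d(K,\mathcal{BP}_q^n)$ is unbounded as $K$ ranges over the $C^\infty$ star bodies of revolution in $\mathcal I_p^n$.*

Milman's theorem says that this distance can exceed $1$ when $p=q\in\{2,\dots,n-2\}$. Theorem C strengthens it throughout that range and proves the non-integer extension he suggested.

## 2. Tools

We use the classical theorems of John, Bernstein and Bochner–Schwartz, together with the following results.

**(T1) Ball [Ba].** If $w$ is even and log-concave with $0<\int w<\infty$, and $k\ge1$, then $x\mapsto\big(\int_0^\infty s^{k-1}w(sx)\,ds\big)^{-1/k}$ is a norm.

**(T2) V. Milman's $M$-ellipsoid [P, Ch. 7].** There is an absolute constant $C_0$ with the following property. For every convex body $K\subset\mathbb R^n$ there is a centered ellipsoid $D$ such that each of $K,D$ is covered by at most $C_0^n$ translates of the other.

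**(T3) Bobkov–Chistyakov [BC].** Let $M(X)$ denote the essential supremum of the density of $X$. For independent random vectors $X_i$ in $\mathbb R^n$,
$$M\Big(\sum X_i\Big)^{-2/n}\ge e^{-1}\sum M(X_i)^{-2/n}.$$

**(T4) Anderson's inequality.** If $\nu$ is an even log-concave measure and $T$ is a symmetric convex body, then $\nu(T+z)\le\nu(T)$ for all $z$.

We also use a direct consequence of Fubini's theorem.

**(T5)** Let $0<p<n$, and let $\phi$ be a continuous positive definite function with $\int_0^\infty s^{p-1}|\phi(sx)|\,ds\le C|x|^{-p}$. Then $\int_0^\infty s^{p-1}\phi(sx)\,ds$ is a positive definite distribution.

**Lemma 1.** *Let $0<q<n$, let $\lambda\ge0$ be a Borel measure on the positive semidefinite matrices, and put $f(x)=\int\langle Ax,x\rangle^{-q/2}\,d\lambda(A)$. Suppose that $a\rho_K^q\le f\le b\rho_K^q$ for a star body $K$ and constants $0<a\le b<\infty$. Then $d(K,\mathcal{BP}_q^n)\le(b/a)^{1/q}$.*

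*Proof.* Since $f$ is finite, $\lambda\{\|A\|\le j\}<\infty$ for each $j$. Hence
$$f_j(x)=\int_{\|A\|\le j}\langle (A+I/j)x,x\rangle^{-q/2}\,d\lambda(A)$$
is a uniform limit of Riemann sums on the sphere. We have $f_j\uparrow f$. For $0<\eta<1$, the open sets $\{f_j>(1-\eta)a\rho_K^q\}$ increase and cover the sphere, so one of them is the whole sphere. For that $j$, $f_j=\rho_L^q$ with $L\in\mathcal{BP}_q^n$, and $(1-\eta)a\rho_K^q\le\rho_L^q\le b\rho_K^q$. Let $\eta\to0$. ∎

## 3. Proofs of Theorems A and C

As in [M2], we work with bodies of revolution. Formula (5) below is a real-exponent counterpart of the formula for the dual Radon transform used there. Perturbing the ball is a familiar way to separate classes of convex bodies; see for example [Y].

### 3.1. A necessary condition

Fix $0<q<n-1$ and put
$$\beta=\frac{n-q-3}2>-1.$$
Write points of $\mathbb R^n$ as $(y,t)\in\mathbb R^{n-1}\times\mathbb R$. The *profile* of a star body $L$ is the bounded continuous function
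$$F_L(s)=\int_{S^{n-2}}\rho_L(u,s)^q\,d\sigma(u),\qquad s\ge0.$$

For a bounded continuous $F:[0,\infty)\to\mathbb R$ and $r>0$, define
$$
\mathcal TF(r)=\int_0^\infty w^\beta F\big(\sqrt{r/w}\big)e^{-w}\,dw=r^{\beta+1}\int_0^\infty v^\beta F(v^{-1/2})e^{-rv}\,dv.\tag{3}
$$
Differentiating the last expression gives
$$
(\mathcal TF)^{(j)}(r)=r^{-j}\int_0^\infty w^\beta P_j(w)F\big(\sqrt{r/w}\big)e^{-w}\,dw,\tag{4}
$$
where the polynomials $P_j$ do not depend on $F$. So bounded pointwise convergence of functions $F$ implies pointwise convergence of all derivatives of $\mathcal TF$.

Recall that $h$ is *completely monotone* if $(-1)^jh^{(j)}\ge0$ on $(0,\infty)$ for all $j\ge0$.

**Lemma 2.**

(a) *If $L\in\mathcal{BP}_q^n$, then $\mathcal TF_L$ is completely monotone.*

(b) *If $F$ is bounded and continuous and $\mathcal TF$ is completely monotone, then $F\ge0$ and $\int_2^3F(s)\,ds\le C_\beta F(1)$.*

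*Proof.* (a) By linearity and (4), it suffices to treat $\rho_L(x)^q=\langle Ax,x\rangle^{-q/2}$. Polar coordinates in $y$ give, for $t>0$,
$$
\tfrac12|S^{n-2}|\,\mathcal TF_L(t^2)=\int_{\mathbb R^{n-1}}\rho_L(y,t)^qe^{-|y|^2}\,dy.
$$
Insert
$$\rho_L(x)^q=\frac1{\Gamma(q/2)}\int_0^\infty a^{q/2-1}e^{-a\langle Ax,x\rangle}\,da.$$
A marginal of a centered Gaussian is a centered Gaussian. Hence, with $x=(y,t)$,
$$\int_{\mathbb R^{n-1}}e^{-a\langle Ax,x\rangle-|y|^2}\,dy=c(a)e^{-b(a)t^2}$$
for some $b(a),c(a)>0$. Thus $\mathcal TF_L(r)$ is a positive mixture of the functions $e^{-br}$, and so is completely monotone.

(b) By Bernstein's theorem, $\mathcal TF(r)=\Gamma(\beta+1)\int_{[0,\infty)}e^{-ar}\,d\mu(a)$ for some measure $\mu\ge0$. Use the convention $u_+^\beta=0$ for $u\le0$. The integral (3), applied to $s\mapsto(1-as^2)_+^\beta$, equals
$$\int_0^\infty(w-ar)_+^\beta e^{-w}\,dw=\Gamma(\beta+1)e^{-ar}.$$
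Tonelli's theorem and uniqueness of the Laplace transform in (3) now give
$$
F(s)=\int_{[0,\infty)}(1-as^2)_+^\beta\,d\mu(a)\qquad\text{for a.e. }s>0.\tag{5}
$$
By continuity, $F\ge0$. Also, for a.e. $s<1$, and hence for $s=1$,
$$F(s)\ge\min\{1,(3/4)^\beta\}\,\mu([0,\tfrac14]).$$

On the other hand, $J(a)=\int_2^3(1-as^2)_+^\beta\,ds$ vanishes for $a>1/4$, and it is bounded in $a$. Boundedness is clear if $\beta\ge0$. If $\beta<0$, the inequality $(1-as^2)_+^\beta\le(1-\sqrt a\,s)_+^\beta$ gives $J(a)\le2$ for $a\le1/36$ and $J(a)\le6/(1+\beta)$ otherwise. Therefore
$$\int_2^3F\le\mu([0,\tfrac14])\sup J\le C_\beta F(1).\qquad∎$$

### 3.2. The perturbation

Fix $1<p<n$ and let
$$H(u)=\operatorname{Re}\,(1+iu)^{-p},\qquad u\in\mathbb R.$$
This function is even and real-analytic. It has bounded derivatives of all orders, satisfies $|H|\le H(0)=1$, and tends to $0$ at infinity. Since $H(\tan\alpha)=\cos^p\alpha\,\cos p\alpha$ for $0\le\alpha<\pi/2$, and $p>1$, the function $H$ **takes negative values**.

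For $R\ge0$ and $x\neq0$,
$$
|x|^{-p}H(Rx_n/|x|)=\frac1{\Gamma(p)}\int_0^\infty s^{p-1}e^{-s|x|}\cos(sRx_n)\,ds.
$$
The function $e^{-|x|}\cos(Rx_n)$ is a product of positive definite functions. By (T5), the left side is a positive definite distribution. The case $R=0$ is $|x|^{-p}$. Consequently, for a star body $K$,
$$
\rho_K(\theta)^p=a+bH(R\theta_n)\text{ on }S^{n-1},\quad a,b\ge0\quad\Longrightarrow\quad K\in\mathcal I_p^n.\tag{6}
$$

### 3.3. Proof of Theorem A

Since $q<n-3$, we can fix $\gamma$ with $2<\gamma<n-q-1$. For $0<\varepsilon<1/2$ define $K_\varepsilon$ by
$$\rho_{K_\varepsilon}(\theta)^p=1+\varepsilon^\gamma H(\theta_n/\varepsilon),\qquad\theta\in S^{n-1}.$$
This is a $C^\infty$ body of revolution, and $K_\varepsilon\in\mathcal I_p^n$ by (6). Moreover,
$$\|\rho_{K_\varepsilon}-1\|_{C^2(S^{n-1})}=O(\varepsilon^{\gamma-2})\to0.$$
So $K_\varepsilon$ is convex with positive curvature for small $\varepsilon$.

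Suppose that $K_\varepsilon\in\mathcal{BP}_q^n$ along a sequence $\varepsilon\to0$. Write
$$F_{K_\varepsilon}(\varepsilon s)=B_\varepsilon(s)+\varepsilon^\gamma U_\varepsilon(s),\qquad B_\varepsilon(s)=(1+\varepsilon^2s^2)^{-q/2}.$$
Explicitly,
$$
U_\varepsilon(s)=B_\varepsilon(s)\,\varepsilon^{-\gamma}\Big[\Big(1+\varepsilon^\gamma H\big(s/\sqrt{1+\varepsilon^2s^2}\big)\Big)^{q/p}-1\Big].
$$
The functions $U_\varepsilon$ are uniformly bounded and converge pointwise to $(q/p)H$. By Lemma 2(a), the function
$$
\mathcal TB_\varepsilon(r)+\varepsilon^\gamma\,\mathcal TU_\varepsilon(r)=\mathcal TF_{K_\varepsilon}(\varepsilon^2r)\tag{7}
$$
is completely monotone.

We show that the ball contributes negligibly to the high derivatives of (7). We have
$$\mathcal TB_\varepsilon(r)=\int_0^\infty w^{\beta+q/2}(w+\varepsilon^2r)^{-q/2}e^{-w}\,dw.$$
For an integer $j>\beta+1$, differentiate and use $e^{-w}\le1$:
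$$
\big|(\mathcal TB_\varepsilon)^{(j)}(r)\big|\le C_j\,\varepsilon^{2j}\int_0^\infty\frac{w^{\beta+q/2}\,dw}{(w+\varepsilon^2r)^{q/2+j}}=C_j'\,\varepsilon^{2\beta+2}\,r^{\beta+1-j}.
$$
The constants do not depend on $\varepsilon$ or $r$. Since $2\beta+2=n-q-1>\gamma$, the right side is $o(\varepsilon^\gamma)$ for fixed $r$.

Differentiate (7) $j$ times, divide by $\varepsilon^\gamma$, and pass to the limit using (4). With $h=\mathcal TH$, we obtain
$$(-1)^jh^{(j)}\ge0\qquad\text{for all }j>\beta+1.$$
By (4) and $H(\infty)=0$, the function $h$ and all its derivatives vanish at infinity. Hence
$$(-1)^{j-1}h^{(j-1)}(r)=\int_r^\infty(-1)^jh^{(j)},$$
and downward induction shows that $h$ is completely monotone. Lemma 2(b) then gives $H\ge0$, a contradiction.

Thus $K_\varepsilon\notin\mathcal{BP}_q^n$ for all sufficiently small $\varepsilon$. ∎

### 3.4. Proof of Theorem C

The function $H$ attains a negative minimum $-\kappa$ at some $u_0>0$. For $\delta>0$ define $K^\delta$ by
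$$\rho_{K^\delta}(\theta)^p=\delta+\kappa+H(\sqrt2\,u_0\theta_n),\qquad\theta\in S^{n-1}.$$
This is a $C^\infty$ star body of revolution, and it lies in $\mathcal I_p^n$ by (6). Its profile is
$$
F_\delta(s)=(1+s^2)^{-q/2}\Big(\delta+\kappa+H\big(\sqrt2\,u_0s/\sqrt{1+s^2}\big)\Big)^{q/p}.
$$
Therefore $F_\delta(1)\le\delta^{q/p}$. On the other hand, $\int_2^3F_\delta\ge c:=\int_2^3F_0$. Here $c>0$, because the analytic function $\kappa+H$ has only isolated zeros.

Suppose $K^\delta\subset L\subset dK^\delta$ with $L\in\mathcal{BP}_q^n$. Then $F_\delta\le F_L\le d^qF_\delta$, and Lemma 2 gives
$$c\le\int_2^3F_L\le C_\beta F_L(1)\le C_\beta\, d^q\,\delta^{q/p}.$$
Hence $d(K^\delta,\mathcal{BP}_q^n)\ge(c/C_\beta)^{1/q}\delta^{-1/p}$, which tends to infinity as $\delta\to0$. ∎

## 4. The lower bound in Theorem B

We show that the cube is far from $\mathcal{BP}_k^N$ when $k<N\le2k$, while the body (2) has a section uniformly close to such a cube.

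Let $g$ be a standard Gaussian variable. We use $\mathbb P(|g|\le1)>2/3$ and
$$\mathbb E|g|^k\ge(k/e)^{k/2}\qquad(k=1,2,\dots).\tag{8}$$
Inequality (8) is immediate for $k=1,2$. It passes from $k$ to $k+2$ because $\mathbb E|g|^{k+2}=(k+1)\mathbb E|g|^k$ and $\log(k+1)\ge\frac12\int_k^{k+2}\log x\,dx$.

**Proposition 3.** *Let $k<N\le2k$ and $B_\infty^N=[-1,1]^N$. Then*
$$d(B_\infty^N,\mathcal{BP}_k^N)\ge\frac49\sqrt{\frac{N-k}{2e}}.$$

*Proof.* Put $m=N-k$, and suppose $B_\infty^N\subset L\subset dB_\infty^N$ with $L\in\mathcal{BP}_k^N$. Let $G$ be a standard Gaussian vector in $\mathbb R^N$, and let $P_E$ denote the orthogonal projection onto $E$.

In polar coordinates, the measure $\rho_L^k\,dx$ on $\mathbb R^N$ has radial part $r^{m-1}dr$, as does Lebesgue measure on an $m$-dimensional subspace. So (1) gives, after multiplying $\mu$ by a positive constant,
$$
\mathbb E\big[\rho_L(G)^k\varphi(G)\big]=\int_{\mathrm{Gr}(N,m)}\mathbb E\,\varphi(P_EG)\,d\mu(E)\tag{9}
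$$
for every continuous $\varphi\ge0$ on $\mathbb R^N$.

Take $\varphi=1$. Since $\rho_L\ge1$ on $B_\infty^N$, the total mass of $\mu$ satisfies
$$\|\mu\|\ge\mathbb P(G\in B_\infty^N)\ge(2/3)^N\ge(4/9)^k.$$

Now take $\varphi(x)=\|x\|_\infty^k$. The left side of (9) is at most $d^k$. For each $E$ we have $\sum_i|P_Ee_i|^2=m$, so $|P_Ee_i|^2\ge m/N$ for some $i$. By (8),
$$
\mathbb E\|P_EG\|_\infty^k\ge\mathbb E|\langle G,P_Ee_i\rangle|^k\ge\Big(\frac{mk}{eN}\Big)^{k/2}\ge\Big(\frac m{2e}\Big)^{k/2}.
$$
Therefore $d^k\ge(4/9)^k\,(m/(2e))^{k/2}$. ∎

The body $Q$ in (2) is the radial $k$th mean body of the unit cube, in the sense of Gardner and Zhang [GaZ]. The function $\prod_i(1-|x_i|)_+$ is log-concave. It is also positive definite, being the autocorrelation of the indicator of the unit cube. Hence $Q$ is convex by (T1), and $Q\in\mathcal I_k^n$ by (T5). Both facts are known for radial mean bodies in general; see [GaZ] and [LMZ] respectively.

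Let $N=\min(n,2k)$, so that $N-k=\min(k,n-k)$. For $x$ in the coordinate subspace $\mathbb R^N$,
$$(1-s\|x\|_\infty)_+^N\le\prod_i(1-s|x_i|)_+\le\mathbf 1_{\{s\|x\|_\infty\le1\}}.$$
Moreover,
$$k\int_0^1s^{k-1}(1-s)^N\,ds=\binom{N+k}k^{-1}\ge\binom{3k}k^{-1}\ge\Big(\frac4{27}\Big)^k.$$
It follows that
$$\tfrac4{27}B_\infty^N\subset Q\cap\mathbb R^N\subset B_\infty^N.$$

Suppose $Q\subset L\subset dQ$ with $L\in\mathcal{BP}_k^n$. Sections of ellipsoids are ellipsoids, so $L'=\frac{27}4(L\cap\mathbb R^N)$ belongs to $\mathcal{BP}_k^N$. It satisfies $B_\infty^N\subset L'\subset\frac{27}4dB_\infty^N$. By Proposition 3,
$$
d\ge\frac{16}{243\sqrt{2e}}\sqrt{N-k}\ge\frac1{36}\sqrt{\min(k,n-k)}.\qquad∎
$$

## 5. The upper bounds in Theorem B

**Proposition 4.** *Every convex body $K\subset\mathbb R^n$ satisfies $d(K,\mathcal{BP}_k^n)\le C\sqrt{n-k}$.*

*Proof.* Put $m=n-k$. If $m>k$, John's theorem gives the bound $\sqrt n\le\sqrt{2m}$. So assume $m\le k$, and hence $n\le2k$. We build the measure in (1) from the span of $m$ random vectors.

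Take $D$ from (T2). By (T4), $|K\cap(D+z)|\le|K\cap D|$ for all $z$, so $|K\cap D|\ge C_0^{-n}|K|$. Let $Y_1,\dots,Y_m$ be independent, with $Y_1$ uniform on $K$ and $Y_2,\dots,Y_m$ uniform on $K\cap D$. For $\theta\in S^{m-1}$, let $w_\theta$ be the even, log-concave, upper semicontinuous density of $\sum\theta_iY_i$. Define
$$f(x)=k\int_{S^{m-1}}\int_0^\infty s^{k-1}w_\theta(sx)\,ds\,d\sigma(\theta).$$

*Step 1: upper estimate.* The density $w_\theta$ is supported in $\|\theta\|_1K\subset\sqrt m\,K$. Since $M(Y_i)\le C_0^n/|K|$ and $\sum\theta_i^2=1$, (T3) gives $w_\theta\le(\sqrt e\,C_0)^n/|K|$. Thus
$$f\le\frac{(\sqrt e\,C_0)^n\,m^{k/2}}{|K|}\,\rho_K^k.\tag{10}$$

*Step 2: lower estimate.* Let $\Theta=\{\theta\in S^{m-1}:|\theta-e_1|\le1/3\}$. The sphere has a $\frac13$-net with at most $7^m$ points, so $\sigma(\Theta)\ge7^{-m}$.

Fix $\theta\in\Theta$ and put $Z=\sum_{i\ge2}\theta_iY_i$. The norm $\|\cdot\|_D$ is Euclidean, and the $Y_i$ are independent and centered. Hence
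$$\mathbb E\|Z\|_D^2\le\sum_{i\ge2}\theta_i^2\le\tfrac19,$$
and Markov's inequality gives $\mathbb P(Z\in\frac12D)\ge\frac12$. Cover $\frac12D$ by at most $C_0^n$ translates of $\frac12K$ and apply (T4) to the law of $Z$. This gives $\mathbb P(Z\in\frac12K)\ge\frac12C_0^{-n}$.

Since $\frac34\le\theta_1\le1$, every $x\in\frac14K$ satisfies
$$w_\theta(x)=\frac{\mathbb P(x-Z\in\theta_1K)}{|\theta_1K|}\ge\frac{\mathbb P(Z\in\frac12K)}{|K|}\ge\frac1{2C_0^n|K|}.$$
Consequently,
$$f\ge\frac{7^{-m}4^{-k}}{2C_0^n|K|}\,\rho_K^k.\tag{11}$$

*Step 3: $f$ defines a body in $\mathcal{BP}_k^n$.* By (T1) and bounded convergence, $f$ is continuous on the sphere. So $f=\rho_L^k$ for a star body $L$.

Let $Y$ be the $n\times m$ matrix with columns $Y_i$. Almost surely its range $E_Y$ has dimension $m$. Extend a positive $\varphi\in C(S^{n-1})$ homogeneously with degree $-m$. Polar coordinates give
$$
|S^{n-1}|\int_{S^{n-1}}f\varphi\,d\sigma=k\int_{S^{m-1}}\int_{\mathbb R^n}w_\theta\,\varphi\,dx\,d\sigma(\theta)=k\,\mathbb E\int_{S^{m-1}}\varphi(Y\theta)\,d\sigma(\theta).
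$$
The last integral equals $|\{z\in\mathbb R^m:\varphi(Yz)\ge1\}|/|B_2^m|$. By the change of variables $x=Yz$, it is therefore equal to
$$\det(Y^{\mathsf T}Y)^{-1/2}\int_{S^{n-1}\cap E_Y}\varphi\,d\sigma.$$
So (1) holds for $L$, with $\mu$ a multiple of the law of $E_Y$ weighted by $\det(Y^{\mathsf T}Y)^{-1/2}$. Taking $\varphi=1$ on the sphere shows that $\mu$ is finite, and linearity extends (1) to all continuous $\varphi$. Hence $L\in\mathcal{BP}_k^n$.

Finally, (10) and (11) give
$$d(K,\mathcal{BP}_k^n)\le4\big(2\cdot7^m(\sqrt e\,C_0^2)^n\big)^{1/k}\sqrt m\le C\sqrt m,$$
because $m\le k$ and $n\le2k$. ∎

The next proposition is the quantitative form of the theorem of Kalton and Koldobsky [KK] mentioned in the introduction.

**Proposition 5.** *Every convex body $K\in\mathcal I_k^n$ satisfies $d(K,\mathcal{BP}_k^n)\le448\,k$.*

*Proof.* For $k=1$ the distance is $1$. For $n<4k$, John's theorem suffices. So assume $k\ge2$ and $n\ge4k$, and write $\|\cdot\|=\|\cdot\|_K$.

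Let $Y,Y'$ be independent and uniform on $K$. Put $Z=Y+Y'$ and $a_r=\mathbb E\|Z\|^{-r}$. Since $\|Z\|\le2$, we have $a_k\ge2^{-k}$. Since $\mathbb P(\|Z\|\le t)\le\min(1,t^n)=\mathbb P(\|Y\|\le t)$, we have $a_{2k}\le n/(n-2k)\le2$. By Hölder's inequality,
$$a_{k+1}/a_k\le(a_{2k}/a_k)^{1/k}\le4.$$

Define $\phi(x)=a_k^{-1}\,\mathbb E\|x+Z\|^{-k}$. It is a positive multiple of $\rho_K^k*\mathbf 1_K*\mathbf 1_K$. So it is continuous, and its Fourier transform is nonnegative because $K\in\mathcal I_k^n$ and $\widehat{\mathbf 1_K}$ is real. As $\phi(0)=1$, it is the characteristic function of a random vector $\xi$.

By the triangle inequality and the convexity of $t\mapsto t^{-k}$,
$$\|x+Z\|^{-k}\ge\|Z\|^{-k}-k\|x\|\,\|Z\|^{-k-1}.$$
Also $\|x+Z\|\ge\|x\|/2$ when $\|x\|\ge4$, and then $\phi(x)\le(4/\|x\|)^k$. Thus
$$1-4k\|x\|\le\phi(x)\le\min(1,16\|x\|^{-2}).$$

Put $\psi(x)=\mathbb E\,\phi(gx)=\mathbb E\,e^{-\langle x,\xi\rangle^2/2}$, with $g$ a standard Gaussian variable. Using $\mathbb E|g|\le1$ and bounding the density of $g$ by $(2\pi)^{-1/2}$, we get
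$$1-4k\|x\|\le\psi(x)\le\min(1,7/\|x\|).\tag{12}$$

With independent copies $\xi_1,\dots,\xi_{2k}$ of $\xi$, we have
$$
f(x):=k\int_0^\infty s^{k-1}\psi(sx)^{2k}\,ds=c_k\,\mathbb E\Big(\sum_{i=1}^{2k}\langle x,\xi_i\rangle^2\Big)^{-k/2}
$$
for a constant $c_k>0$.

Let $\|x\|=1$. Integrating the lower bound in (12) over $s\le1/(8k)$ gives $f(x)\ge(32k)^{-k}$. The upper bound in (12) gives $f(x)\le2\cdot7^k$. Lemma 1 now yields $d(K,\mathcal{BP}_k^n)\le448k$. ∎

Section 4 and Propositions 4 and 5 together prove Theorem B.

## 6. Proof of the Corollary

Both "only if" statements follow from Theorem A. The cases $k=1$ and $p\le1$ follow from the facts recalled in the introduction: $\mathcal I_1^n=\mathcal{BP}_1^n\subset\mathcal{BP}_l^n$, and $\mathcal I_p^n=\mathcal{BP}_p^n$ for $p\le1$.

It remains to show that every convex body $K\subset\mathbb R^n$ belongs to $\mathcal{BP}_q^n$ when $0<q<n$ and $q\ge n-3$. For $q=n-3$ this is the theorem of [LLX]. Otherwise put $\alpha=q-n+3\in(0,3)$.

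By [LLX] in dimension $n+3$, the convex body $\widetilde K=K\times B_2^3$ belongs to $\mathcal{BP}_n^{n+3}$. So for $0<\eta<1$ there are finitely many positive definite quadratic forms $V_i$ on $\mathbb R^n\times\mathbb R^3$ with
$$(1-\eta)\rho_{\widetilde K}^n\le\sum_iV_i^{-n/2}\le(1+\eta)\rho_{\widetilde K}^n.$$
Multiply by $|z|^{-\alpha}$ and integrate over $z\in\mathbb R^3$. For the outer terms,
$$\int_{\mathbb R^3}\max(\|x\|_K,|z|)^{-n}|z|^{-\alpha}\,dz=c\,\rho_K(x)^q,$$
where $0<c<\infty$ because $\alpha<3<n+\alpha$. For the middle terms, use
$$V^{-n/2}|z|^{-\alpha}=c'\int_0^\infty s^{\alpha/2-1}(V+s|z|^2)^{-(n+\alpha)/2}\,ds.$$
Completing the square in $z$ shows that
$$\int_{\mathbb R^3}\big(V(x,z)+s|z|^2\big)^{-(n+\alpha)/2}\,dz=\langle A_sx,x\rangle^{-q/2}$$
for a positive definite matrix $A_s$. Lemma 1 therefore gives
$$d(K,\mathcal{BP}_q^n)\le\Big(\frac{1+\eta}{1-\eta}\Big)^{1/q}.$$
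Letting $\eta\to0$, we conclude that $K\in\mathcal{BP}_q^n$. ∎
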